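\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\dd}{\sqrt{-1}\partial\bar\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\DuH}{\mathrm{DH}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Env}{Env}
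\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Extremal metrics and degenerate solitons]
{Extremal metrics and solitons with degenerate weights on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Fano manifold, a weighted constant scalar curvature K\"ahler metric is known to exist exactly when an associated $g$-soliton does, provided that the weight $g$ is strictly positive. We treat all non-negative weights, and show that the result fails for weights with an arbitrarily small negative part. In particular, a Fano manifold admits a weak Mabuchi soliton if and only if it admits an extremal metric and its Mabuchi constant is at most one. The main tool is a two-sided inequality between the Mabuchi and Ding functionals, whose error is the relative entropy of the weights. It shows that their coercivity slopes agree below one, and that one of them is bounded below if and only if the other is. This is new even for positive weights.
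\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fano manifold with non-zero Futaki invariant has no K\"ahler-Einstein metric, but it may carry an extremal metric \cite{Ca82} or a Mabuchi soliton \cite{Ma01}. The first solves an equation of fourth order, and the second a Monge-Amp\`ere equation. Apostolov-Lahdili-Nitta \cite{ALN24} and Hisamoto-Nakamura \cite{HN24} proved, by algebraic and analytic methods respectively, that a Mabuchi soliton exists if and only if an extremal metric exists and the Mabuchi constant satisfies $m_X<1$. Both papers also treat general positive weights $g$. Nakamura \cite{Nak26} extended the equivalence to the weighted cscK metrics of Lahdili \cite{Lah19}, and reports that Apostolov-Lahdili-Nitta obtained this independently. The log concavity of the weights, needed in earlier work, was removed by Jubert-Pan \cite{JP26}.

All these equivalences assume $g>0$. They are also qualitative, and the lack of a quantitative comparison between the two energy functionals is pointed out in \cite{HN24}. In this paper we give such a comparison, and we use it to reach the closed range $g\geq0$.

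Let $X$ be an $n$-dimensional Fano manifold, $T\subset\Aut(X)$ a maximal compact torus, and $\omega_0\in2\pi c_1(X)$ a $T$-invariant K\"ahler form. An invariant K\"ahler metric $\omega_\phi=\omega_0+\dd\phi$ has a Ricci potential $\rho_\phi$ and a canonical moment map $\mu_\phi\colon X\to P\subset\ft^*$. Let $\DuH$ be the Duistermaat-Heckman probability measure on the polytope $P$. By a \emph{weight} we mean a smooth function on $P$, of any sign, whose $\DuH$-integral is one. The letter $v$ always denotes a strictly positive weight. We write $\Delta_{v,\phi}$ for the $v$-weighted Laplacian and put $\rho_{v,\phi}=\rho_\phi-\log v(\mu_\phi)$.

\begin{dfn}
Let $g$ be a weight. A metric $\omega_\phi$ is \emph{$g$-extremal with respect to $v$} if
\begin{equation}\label{ext}
v(\mu_\phi)\bigl(1-\Delta_{v,\phi}\rho_{v,\phi}\bigr)=g(\mu_\phi).
\end{equation}
A \emph{weak $g$-soliton} is a continuous $T$-invariant $\omega_0$-psh function $\phi$ such that $\omega_\phi^n$ has an $L^p$ density for some $p>1$ and
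\begin{equation}\label{sol}
g(\mu_\phi)\,\omega_\phi^n=c\,e^{-\phi+\rho_0}\omega_0^n
\end{equation}
almost everywhere, for a constant $c>0$.
\end{dfn}

Equation \eqref{ext} is the $(v,w)$-cscK equation of \cite{Nak26} with $w=n+1+\ip{d\log v,x}-g/v$. Every weighted cscK equation in $2\pi c_1(X)$ arises in this way. For $v=1$ it reads $S(\omega_\phi)-n=1-g(\mu_\phi)$, and we then simply say \emph{$g$-extremal}, as in \cite{HN24}. If $g>0$, weak solitons are the usual smooth $g$-solitons \cite{HL23,JP26}. If $g$ has a zero, \eqref{sol} has no smooth solution.

Let $M^v_g$ be the Mabuchi functional of \eqref{ext}, $D_g$ the Ding functional of \eqref{sol}, and $E_g$ the weighted Monge-Amp\`ere energy. Put
\[
J_g(\phi)=\sup_X\phi-E_g(\phi),\qquad
J_g^T(\phi)=\inf_{\sigma\in T_\C}J_g(\sigma[\phi]).
\]
Precise definitions are given in Section \ref{prelim}. Our main result covers every non-negative weight, including those which vanish on an open set.

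\begin{thm}\label{main}
For a weight $g\geq0$ the following are equivalent.
\begin{enumerate}
\item $X$ admits a $g$-extremal metric with respect to some $v$.
\item $X$ admits a $g$-extremal metric with respect to every $v$.
\item There are $\delta,C>0$ such that $D_g\geq\delta J_g^T-C$.
\end{enumerate}
\end{thm}

For $g>0$, condition (3) is the usual coercivity, and we recover \cite{Nak26}. In general it is important to use $J_g$ rather than Aubin's $J$. Indeed, for affine $g$, uniform Ding stability forces $g>0$ by Yao \cite{Ya22}. On toric manifolds the non-strict inequality $g\geq0$ already appears, as a sufficient condition for stability, in Delcroix-Jubert \cite{DJ23}.

Next we determine when \eqref{sol} can be solved. No sign condition is assumed.

\begin{thm}\label{weak}
Let $g$ be any weight. Then $X$ admits a weak $g$-soliton if and only if $g\geq0$, $\int_Pg^{-q}\,d\DuH<\infty$ for some $q>0$, and $X$ admits a $g$-extremal metric. Weak $g$-solitons are unique up to $T_\C$ and additive constants.
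\end{thm}

The Mabuchi soliton corresponds to the unique affine weight $g_X$ with $\int_Px\,g_X\,d\DuH=0$. The $g_X$-extremal metrics are the $T$-invariant extremal metrics, and $m_X=\max_P(1-g_X)$. In this case the picture is complete.

\begin{thm}\label{mabuchi}
For every Fano manifold $X$ the following are equivalent.
\begin{enumerate}
\item $X$ admits a weak Mabuchi soliton, that is, a weak $g_X$-soliton.
\item $m_X\leq1$ and $X$ admits an extremal metric in $2\pi c_1(X)$.
\item $X$ admits a $g_X$-extremal metric with respect to every $v$.
\end{enumerate}
\end{thm}

We do not know a Fano manifold with $m_X=1$. For general weights the boundary case occurs already on $\mathbb P^1$. The same example shows that Theorem \ref{main} fails if $g\geq0$ is replaced by $g\geq-\e$, for any $\e>0$ (Example \ref{P1}).

These theorems rest on the following estimate. For a smooth function $f\geq0$ on $P$, set
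\[
K(v,f)=\int_Pv\log\frac vf\,d\DuH.
\]
It is finite exactly when $\log f\in L^1(\DuH)$.

\begin{thm}\label{compare}
Let $g\geq0$ be a weight with $\log g\in L^1(\DuH)$, and let $0\leq\delta<1$. Then
\[
\inf(D_g-\delta J_g^T)\leq\inf(M_g^v-\delta J_g^T)
\leq\inf(D_g-\delta J_g^T)+K(v,g)-\log(1-\delta),
\]
where the infima, possibly $-\infty$, are taken over $T$-invariant K\"ahler potentials. In particular, $M_g^v$ is bounded below if and only if $D_g$ is.
\end{thm}

Thus coercivity passes from $M_g^v$ to $D_g$ with no loss in the slope $\delta$. For $v=g=1$ and $\delta=0$ this is the equality of infima due to H.~Li \cite{Li08} and Berman \cite{Be13}. For $v=g$ the qualitative comparison is due to Han-Li \cite{HL23}. Along the continuity path of \cite{HN24} we obtain the bound $M_g^v\leq K(v,g)/t$, in which $1/\inf g$ does not appear (Corollary \ref{path}).

The idea of bounding $M_g^v$ along a continuity path for solitons comes from \cite{HN24}. We start the path from an arbitrary potential, solve it variationally, and replace pointwise bounds on $g$ by an entropy inequality. The argument then uses little more than the monotonicity of the energy. This formulation was suggested by the non-Archimedean comparison of Ding and K-stability in \cite{BJ18}. When $\log g$ is not integrable we perturb $g$ by $\e$. The loss is of order $\log(1/\e)$, and we remove it by summing over dyadic values of $\e$.

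Some questions remain open. If no negative power of $g$ is integrable, we do not study solitons with worse singularities. If $\log g$ is not integrable, we compare coercivity but not lower boundedness. Finally, we have no general statement for weights which change sign but are non-negative at the vertices of $P$.

\section{Preliminary}\label{prelim}

\subsection{Moment maps and weighted measures}

Let $\cH^T$ be the space of smooth $T$-invariant K\"ahler potentials, and $\cE^T$ the space of $T$-invariant $\omega_0$-psh functions of finite energy, with the distance $d_1$. Put $V=\int_X\omega_0^n$ and $\MA(\phi)=V^{-1}\omega_\phi^n$. The Ricci potential is defined by $\Ric(\omega_\phi)-\omega_\phi=\dd\rho_\phi$ and $\int_Xe^{\rho_\phi}\MA(\phi)=1$. Set
\[
\nu_0=e^{\rho_0}\MA(0),\qquad
L(\phi)=-\log\int_Xe^{-\phi}\nu_0,\qquad
\nu_\phi=e^{L(\phi)-\phi}\nu_0.
\]
Then $\nu_\phi=e^{\rho_\phi}\MA(\phi)$ for $\phi\in\cH^T$. We let $\sigma\in T_\C$ act on potentials by
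\[
e^{-\sigma[\phi]}\nu_0=\sigma^*(e^{-\phi}\nu_0).
\]
This action preserves $L$ and the order, and $\omega_{\sigma[\phi]}=\sigma^*\omega_\phi$.

For $\xi\in\ft$, let $Y_\xi$ be the generator of the subgroup $\sigma_s=\exp(\sqrt{-1}s\xi)$, $s\in\R$. The canonical moment map is given by
\begin{equation}\label{moment}
\ip{\mu_\phi,\xi}=\frac{d}{ds}\Big|_{s=0}\sigma_s[\phi]=\ip{\mu_0,\xi}+Y_\xi\phi.
\end{equation}
It differs by a translation from the one in \cite{HN24}. Neither $P=\mu_\phi(X)$ nor $\DuH=(\mu_\phi)_*\MA(\phi)$ depends on $\phi$. The measure $\DuH$ has bounded density and support $P$. Since $\int_X\mu_\phi\,\nu_\phi=0$, the origin is an interior point of $P$.

For $f\in C^\infty(P)$ put $\MA_f(\phi)=f(\mu_\phi)\MA(\phi)$. The operator
\[
\Delta_{v,\phi}u=\Delta_\phi u+\ip{\dbar\log v(\mu_\phi),\dbar u}
\]
is self-adjoint for $\MA_v(\phi)$, and the variation of $\MA_v(\phi)$ in the direction $u$ is $(\Delta_{v,\phi}u)\MA_v(\phi)$. Let $\theta=\ip{\mu_\phi,\xi}$. Then $Y_\xi u=\ip{\dbar\theta,\dbar u}$ for invariant $u$. Differentiating $\nu_\phi=e^{\rho_{v,\phi}}\MA_v(\phi)$ along $\sigma_s$ gives
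\begin{equation}\label{ham}
\Delta_{v,\phi}\theta+\theta+Y_\xi\rho_{v,\phi}=0.
\end{equation}

\subsection{Energy functionals}

The energy $E_f$ is defined by $d_\phi E_f=\MA_f(\phi)$ and $E_f(0)=0$. We write $E=E_1$, $J=J_1$ and $J^T=J_1^T$. Our $J$ differs from Aubin's by a bounded amount. Let $\Env(h)$ be the largest $\omega_0$-psh function below $h$. We say that $\phi$ has \emph{finite entropy} if $\Ent(\MA(\phi)|\nu_0)<\infty$, where $\Ent(m|\nu)=\int_X\log(m/\nu)\,m$. We use the following standard facts.

\begin{enumerate}
\item[(P1)] (\cite{BW14,HL23,AJL23}) $\MA_f$ and $E_f$ are linear in $f$ and extend $d_1$-continuously to $\cE^T$. The energy $E_f$ is affine along psh geodesics. For continuous invariant $h$,
\[
\frac{d}{ds}\Big|_{s=0}E_f(\Env(\phi+sh))=\int_Xh\MA_f(\phi).
\]
If $f\geq0$, then $E_f$ is increasing, upper semicontinuous in $L^1$, and satisfies $E_f(\psi)-E_f(\phi)\leq\int_X(\psi-\phi)\MA_f(\phi)$.

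\item[(P2)] (\cite{BBEGZ19,GZ17}) The sets $\{\sup\phi=0,\ J(\phi)\leq C\}$ are compact in $L^1$. On them $\phi\mapsto e^{-\phi}\in L^p$ is continuous for every $p<\infty$. There is $a\in(0,1)$, fixed from now on, such that $\int_Xe^{-a(\phi-\sup\phi)}\nu_0$ is bounded on $\cE^T$.

\item[(P3)] (\cite[Theorem 2.17]{BBEGZ19}) If $\sup\phi_j$ and $\Ent(\MA(\phi_j)|\nu_0)$ are bounded, then a subsequence converges in $d_1$ to a potential of finite entropy.

\item[(P4)] (\cite{Ko03,GZ17}) If $\MA(\phi)$ has an $L^p$ density with $p>1$, then $\phi$ is continuous. Convergence of the densities in $L^p$ implies uniform convergence of the sup-normalized potentials.

\item[(P5)] (\cite{Bern15}, \cite[Appendix C and proof of Theorem 5.1]{BBEGZ19}) $L$ is convex along a bounded psh geodesic $(\phi_s)_{0\leq s\leq1}$. If it is affine, there is a one-parameter subgroup $\lambda\colon\C\to\Aut(X)$ such that $\lambda(1)^*\omega_{\phi_0}=\omega_{\phi_1}$ and $\lambda(\sqrt{-1}\R)$ preserves $\omega_{\phi_0}$.
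\end{enumerate}

Define
\[
H_v(\phi)=\Ent(\MA_v(\phi)|\nu_0)+\int_X\phi\MA_v(\phi),
\]
\[
M_g^v=H_v-E_g,\qquad D_g=L-E_g.
\]
The functional $H_v$ is $T_\C$-invariant. For $\phi,\chi\in\cE^T$,
\begin{equation}\label{gibbs}
H_v(\phi)=\Ent(\MA_v(\phi)|\nu_\chi)+L(\chi)+\int_X(\phi-\chi)\MA_v(\phi).
\end{equation}
Taking $\chi=\phi$ gives $H_v\geq L$, and so $M_g^v\geq D_g$. On $\cH^T$ the differential of $H_v$ is $(1-\Delta_{v,\phi}\rho_{v,\phi})\MA_v(\phi)$. Hence $M_g^v$ is Lahdili's Mabuchi functional for \eqref{ext}, up to normalization.

A functional $N$ is \emph{coercive} if $N\geq\eta J^T-C$ on $\cH^T$ for some $\eta,C>0$. The next theorem serves only to pass between metrics and functionals.

\begin{thm}\label{existence}
For any weight $g$, equation \eqref{ext} has a solution in $\cH^T$ if and only if $M_g^v$ is coercive.
\end{thm}

Necessity is due to \cite{AJL23}; see \cite[Section 3]{ALN24} for the statement with a general second weight. Sufficiency builds on \cite{CC21,He19}. It is \cite[Theorem 1.1]{DJL25} for log concave $v$ (see also \cite{HLiu24}), and the estimates of \cite{JP26} extend it to all $v$.

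Call a weight $f$ \emph{balanced} if $\int_Px\,f\,d\DuH=0$. By \eqref{moment}, $E_f(\sigma_s[\phi])$ is affine in $s$ with slope $\int_P\ip{x,\xi}f\,d\DuH$. Thus $E_f$ is $T_\C$-invariant when $f$ is balanced. If $g$ is not balanced, then $D_g$ and $M_g^v$ are unbounded below. We fix a strictly positive balanced weight $g_*$. For example, one may normalize $e^{\ip{x,\xi}}$, where $\xi$ minimizes $\int_Pe^{\ip{x,\xi}}d\DuH$.

For a weight $f\geq0$, linearity and monotonicity give
\begin{equation}\label{J}
0\leq J_f\leq(\sup f)J,\qquad 0\leq J_f^T\leq(\sup f)J^T.
\end{equation}
If $f$ is balanced, then
\begin{equation}\label{G}
J_f^T=G-E_f,\qquad\text{where}\quad G(\phi):=\inf_{\sigma\in T_\C}\sup_X\sigma[\phi].
\end{equation}
Note that $L\leq G\leq\sup$.

We also need the moment map of a non-smooth potential. Since psh functions belong to $W^{1,1}$, the last expression in \eqref{moment} defines $\mu_\psi$ almost everywhere for any $\psi\in\cE^T$.

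\begin{lem}\label{ae}
Let $\psi\in\cE^T$ have finite entropy. Then $\mu_\psi\in P$ almost everywhere, and
\[
\MA_f(\psi)=f(\mu_\psi)\MA(\psi),\qquad(\mu_\psi)_*\MA(\psi)=\DuH.
\]
If $\MA(\psi)$ has an $L^p$ density with $p>1$, there are $\psi_j\in\cH^T$ converging uniformly to $\psi$ with $H_v(\psi_j)\to H_v(\psi)$.
\end{lem}

\begin{proof}
Write $\MA(\psi)=k\nu_0$. Choose smooth positive invariant probability densities $k_j$ of bounded entropy, converging to $k$ in $L^1$, and in $L^p$ if $k\in L^p$. By Yau's theorem there are $\psi_j\in\cH^T$ with $\MA(\psi_j)=k_j\nu_0$ and $\sup\psi_j=\sup\psi$. By (P3) and uniqueness for the Monge-Amp\`ere equation, $\psi_j\to\psi$ in $d_1$.

For $\omega_0$-psh functions, $L^1$ convergence implies $L^1$ convergence of the gradients \cite[Chapter 1]{GZ17}. So $\mu_{\psi_j}\to\mu_\psi$ almost everywhere along a subsequence, and $f(\mu_{\psi_j})k_j\to f(\mu_\psi)k$ in $L^1$. By (P1) this proves the first identity. Comparing total masses for all $f$ gives the second.

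If $k\in L^p$, then $\psi_j\to\psi$ uniformly by (P4). The densities $v(\mu_{\psi_j})k_j$ converge in $L^p$, so $H_v(\psi_j)\to H_v(\psi)$.
\end{proof}

\section{Estimate of $M_g^v$ at twisted minimizers}

In this section we prove Theorem \ref{compare}. We call $F\colon\cE^T\to\R$ \emph{admissible} if it is increasing, upper semicontinuous in $L^1$, and satisfies
\[
F(0)=0,\qquad F(\phi+c)=F(\phi)+c\quad(c\in\R).
\]
Such an $F$ satisfies $F\leq\sup$ and is continuous under uniform convergence. By decreasing regularization, $L-F$ has the same infimum on $\cH^T$ and on $\cE^T$.

The energy $E_g$ of a weight $g\geq0$ is admissible. So is $G$, which is an infimum of increasing $L^1$-continuous functionals. Convex combinations of admissible functionals are admissible.

\subsection{Twisted minimizers}

Fix $\phi\in\cH^T$ with $L(\phi)=0$. For $0<t\leq1$ put
\[
L_t(\psi)=-\frac1t\log\int_Xe^{-t(\psi-\phi)}\nu_\phi.
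\]
Then $L_t(\phi)=0$, and $L_t\geq L_1=L$ by Jensen's inequality.

\begin{lem}\label{descent}
Let $F$ be admissible, and let $f>0$ be a smooth function on $P$ such that $F-E_f$ is increasing. Let $0<t<1$, and assume that $L_t-F\geq cJ-C$ on $\cE^T$ for some $c>0$. Then there is $\psi\in\cE^T$ such that
\begin{equation}\label{super}
L_t(\psi)=0,\qquad\MA_f(\psi)\leq e^{-t(\psi-\phi)}\nu_\phi,
\end{equation}
and
\[
L(\psi)\leq0,\qquad F(\psi)\geq F(\phi),\qquad H_v(\psi)\leq K(v,f)/t.
\]
Moreover, $\MA(\psi)$ has an $L^2$ density.
\end{lem}

\begin{proof}
By (P2) the translation invariant functional $L_t-F$ has a minimizer $\psi$. Normalize it by $L_t(\psi)=0$. Then $L(\psi)\leq0$, and comparison with $\phi$ gives $F(\psi)\geq F(\phi)$. Let $\gamma=e^{-t(\psi-\phi)}\nu_\phi$, which is a probability measure.

Take a continuous invariant function $h\geq0$ and $s>0$. Put $\psi_s=\Env(\psi+sh)$, so that $\psi\leq\psi_s\leq\psi+sh$. Since $L_t$ and $F-E_f$ are increasing,
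\[
0\leq(L_t-F)(\psi_s)-(L_t-F)(\psi)
\leq L_t(\psi+sh)-\bigl(E_f(\psi_s)-E_f(\psi)\bigr).
\]
Divide by $s$ and let $s\to0$. By (P1) we get $\int_Xh\MA_f(\psi)\leq\int_Xh\,\gamma$. Both measures are invariant, so \eqref{super} follows. As $f>0$, (P2) shows that $\MA(\psi)$ has an $L^2$ density.

Let $m=\MA_v(\psi)$. By Lemma \ref{ae} and \eqref{super}, we have $m/\gamma\leq(v/f)(\mu_\psi)$. Hence
\[
\Ent(m|\gamma)\leq\int_X\Bigl(v\log\frac vf\Bigr)(\mu_\psi)\MA(\psi)=K(v,f).
\]
On the other hand, \eqref{gibbs} gives $H_v(\psi)=\Ent(m|\nu_\phi)+\int_X(\psi-\phi)m$. Therefore
\begin{align*}
\Ent(m|\gamma)&=\Ent(m|\nu_\phi)+t\int_X(\psi-\phi)m\\
&=tH_v(\psi)+(1-t)\Ent(m|\nu_\phi)\geq tH_v(\psi).\qedhere
\end{align*}
\end{proof}

\subsection{Comparison of the infima}

We now allow $f$ to vanish.

\begin{prop}\label{key}
Let $F$ be admissible, and let $f\geq0$ be a smooth function on $P$ such that $F-E_f$ is increasing and $K(v,f)<\infty$. Assume either that $t=a$, or that $a<t<1$ and $L-F$ is bounded below. Then for every $\phi\in\cH^T$ and $\eta>0$ there is $\psi\in\cH^T$ with
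\begin{align*}
(L-F)(\psi)&\leq(L-F)(\phi)+\eta,\\
(H_v-F)(\psi)&\leq(L-F)(\phi)+K(v,f)/t+\eta.
\end{align*}
\end{prop}

\begin{proof}
We may assume $L(\phi)=0$. In this proof constants may depend on $\phi$ and $t$. By (P2), $L_a\geq\sup-C$. The function $t\mapsto tL_t(\psi)$ is concave by H\"older's inequality. Hence $L_t\geq\kappa L_a+(1-\kappa)L$ for some $\kappa\in(0,1]$ depending only on $a$ and $t$, with $\kappa=1$ if $t=a$. Under either assumption we obtain
\[
L_t-F\geq\kappa(\sup-F)-C.
\]
For $0<\e\leq\kappa/2$ put $F_\e=(1-\e)F+\e E$ and $f_\e=(1-\e)f+\e$. Then
\begin{equation}\label{coerc}
L_t-F_\e\geq\frac\kappa2(\sup-F)+\e J-C,
\end{equation}
with $C$ independent of $\e$. So Lemma \ref{descent} applies to $F_\e$ and $f_\e$. It gives $\psi_\e$ with $L_t(\psi_\e)=0$, $L(\psi_\e)\leq0$, $F_\e(\psi_\e)\geq F_\e(\phi)$, and
\[
tH_v(\psi_\e)\leq K(v,f_\e)\leq K(v,f)-\log(1-\e).
\]
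By \eqref{coerc}, $(\sup-F)(\psi_\e)\leq C'$ uniformly in $\e$. Since $E\leq\sup$,
\[
F(\psi_\e)=F_\e(\psi_\e)-\e(E-F)(\psi_\e)\geq F_\e(\phi)-\e C'.
\]
The right-hand side tends to $F(\phi)$ as $\e\to0$. Thus for small $\e$ both inequalities hold for $\psi_\e$, with $\eta/2$ in place of $\eta$. Finally, approximate $\psi_\e$ as in Lemma \ref{ae}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
The first inequality follows from $M_g^v\geq D_g$. If $g$ is not balanced, all the infima are $-\infty$. Otherwise take
\[
F=(1-\delta)E_g+\delta G,\qquad f=(1-\delta)g.
\]
By \eqref{G}, $L-F=D_g-\delta J_g^T$ and $H_v-F=M_g^v-\delta J_g^T$. Also $K(v,f)=K(v,g)-\log(1-\delta)$. If $\inf(L-F)=-\infty$, apply Proposition \ref{key} with $t=a$. If not, apply it with $t\to1$.
\end{proof}

For the continuity method, a lower bound of $M_g^v$ gives the following.

\begin{cor}\label{path}
Assume that $g>0$ and that $M_g^v$ is bounded below. Then for every $t\in(0,1)$ the equation
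\[
g(\mu_\phi)\omega_\phi^n=e^{-t\phi+\rho_0}\omega_0^n
\]
has a solution $\phi_t\in\cH^T$ with $M_g^v(\phi_t)\leq K(v,g)/t$.
\end{cor}

\begin{proof}
By Theorem \ref{compare}, $D_g$ is bounded below. Take the base point $0$, $F=E_g$ and $f=g$. As in the proof of Proposition \ref{key}, $L_t-E_g\geq\kappa J_g-C$ for $t\geq a$. This also holds for $t<a$, because then $L_t\geq L_a$. Since $J_g\geq(\inf g)J$, Lemma \ref{descent} applies. The two measures in \eqref{super} have mass one, so they are equal. The solution is continuous by (P4). It is smooth by \cite[Proposition 3.8]{HL23}, used as in \cite{HN24}, with log concavity removed in \cite{JP26}. The bound follows from $E_g(\phi_t)\geq0$.
\end{proof}

\section{Coercivity for non-negative weights}

In this section $g\geq0$ is an arbitrary weight, so $K(v,g)$ may be infinite.

\subsection{From $M_g^v$ to $D_g$}

\begin{prop}\label{MtoD}
Let $0\leq\delta<1$. If $M_g^v-\delta J_g^T$ is coercive, then $D_g-\delta J_g^T$ is bounded below.
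\end{prop}

\begin{proof}
Suppose that $M_g^v-\delta J_g^T\geq2\eta J^T-C$. Then $g$ is balanced. By \eqref{J} and \eqref{G},
\begin{equation}\label{diff}
|E_{g_*}-E_g|\leq AJ^T,\qquad A=\max\{\sup g,\sup g_*\}.
\end{equation}
Let $\e_0=\min\{(1-\delta)/2,\eta/A\}$. For $0\leq\e\leq\e_0$ consider the admissible functional
\[
F_\e=(1-\delta-\e)E_g+\delta G+\e E_{g_*},
\]
and put $d(\e)=\inf(L-F_\e)\leq0$. We must prove that $d(0)>-\infty$.

By \eqref{diff}, $H_v-F_\e\geq\eta J^T-C$ uniformly in $\e$. For $\e>0$ apply Proposition \ref{key} with $t=a$ and $f=\e g_*$. Here
\[
K(v,\e g_*)=K(v,g_*)+\log(1/\e).
\]
It follows first that $d(\e)$ is finite. Next, start from a potential $\phi$ which almost attains $d(\e)$. We obtain $\psi\in\cH^T$ with
\[
(L-F_\e)(\psi)\leq d(\e)+\e,\qquad J^T(\psi)\leq C_1\log(1/\e),
\]
where $C_1$ does not depend on $\e$. If $2\e\leq\e_0$, then \eqref{diff} gives
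\[
d(2\e)\leq(L-F_\e)(\psi)+\e AJ^T(\psi)\leq d(\e)+C_2\,\e\log(1/\e).
\]
The errors are summable over $\e_j=2^{-j}\e_0$. Hence $d(\e_j)\geq d(\e_0)-C_3$ for all $j$. For each $\phi\in\cH^T$ we conclude that
\[
(L-F_0)(\phi)=\lim_{j\to\infty}(L-F_{\e_j})(\phi)\geq d(\e_0)-C_3.\qedhere
\]
\end{proof}

\subsection{From $D_g$ to $M_g^v$}

The functional $J_g$ need not control $J$. The next lemma shows that the entropy supplies the missing part.

\begin{lem}\label{DtoM}
If $D_g\geq-C_0$, then there is $c>0$ such that
\[
M_g^v\geq cJ-4^nJ_g-C_0\qquad\text{on }\cH^T.
\]
\end{lem}

\begin{proof}
Let $\psi\in\cH^T$ with $\sup\psi=0$, and put $A_f=\int_X(-\psi)\MA_f(\psi)$. Then $A_v\geq(\inf v)A_1$, and $A_1\geq J(\psi)$ by (P1). Let $\ell$ be the Lipschitz constant of $g$ times the diameter of $P$. Fix $0<r\leq1/2$, to be chosen below.

We first bound $A_g$. For $1-r\leq s\leq1$ we have $\omega_{s\psi}\geq\omega_\psi/2$ and $\mu_{s\psi}=\mu_\psi-(1-s)(\mu_\psi-\mu_0)$. Hence
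\[
\MA_g(s\psi)\geq2^{-n}\bigl(\MA_g(\psi)-\ell r\MA(\psi)\bigr).
\]
Now $J_g(\psi)=\int_0^1ds\int_X(-\psi)\MA_g(s\psi)$, and the integrand is non-negative. Keeping only $s\geq1-r$, we obtain
\begin{equation}\label{Ag}
A_g\leq2^nr^{-1}J_g(\psi)+\ell rA_1.
\end{equation}

Next let $\chi=\Env((1+r)\psi)$ and $Z=\{\chi=(1+r)\psi\}$. By Berman's regularity theorem \cite{Be09}, $\chi$ is of class $C^{1,1}$ and
\[
\MA(\chi)=\mathbf 1_ZV^{-1}\bigl((1+r)\omega_\psi-r\omega_0\bigr)^n,
\]
where the form is semipositive on $Z$. Thus $\MA(\chi)\leq2^n\mathbf 1_Z\MA(\psi)$. On $Z$ we have $d\chi=(1+r)d\psi$, so $\mu_\chi=\mu_\psi+r(\mu_\psi-\mu_0)$ there. By Lemma \ref{ae},
\[
\MA_g(\chi)\leq2^n\mathbf 1_Z\bigl(\MA_g(\psi)+\ell r\MA(\psi)\bigr).
\]
Since $\psi-\chi=-r\psi$ on $Z$, (P1) gives
\begin{equation}\label{Echi}
E_g(\psi)-E_g(\chi)\leq\int_X(\psi-\chi)\MA_g(\chi)\leq2^nr(A_g+\ell rA_1).
\end{equation}
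Finally, $\psi-\chi\geq-r\psi$ on all of $X$. By \eqref{gibbs} and the hypothesis,
\[
H_v(\psi)\geq L(\chi)+rA_v\geq E_g(\chi)-C_0+rA_v.
\]
Combining this with \eqref{Ag} and \eqref{Echi}, we get
\[
M_g^v(\psi)\geq r\bigl(\inf v-2^{n+1}\ell r\bigr)A_1-4^nJ_g(\psi)-C_0.
\]
It remains to choose $r$ so small that the coefficient of $A_1$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). Assume (1). Then $M_g^v$ is coercive by Theorem \ref{existence}. By \eqref{J}, so is $M_g^v-\delta J_g^T$ for small $\delta>0$. Proposition \ref{MtoD} gives (3).

Assume (3), and take any $v$. Since $D_g$ is bounded below, $g$ is balanced and $M_g^v$ is $T_\C$-invariant. Apply Lemma \ref{DtoM} to $\sigma[\psi]$, use $J(\sigma[\psi])\geq J^T(\psi)$, and optimize in $\sigma$. This gives
\[
M_g^v\geq cJ^T-4^nJ_g^T-C_0.
\]
On the other hand, $\delta J_g^T\leq D_g+C\leq M_g^v+C$. Hence $(1+4^n/\delta)M_g^v\geq cJ^T-C'$. Theorem \ref{existence} now gives (2).
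\end{proof}

\begin{rem}
Under the conditions of Theorem \ref{main}, the optimal slopes agree even when $K(v,g)=\infty$. Indeed, suppose that $M_g^v\geq\delta_1J_g^T-C$ and $0<\delta<\min\{\delta_1,1\}$. Then $M_g^v-\delta J_g^T\geq(1-\delta/\delta_1)M_g^v-C$ is coercive, so $D_g\geq\delta J_g^T-C'$ by Proposition \ref{MtoD}.
\end{rem}

\section{Weak solitons}

In this section we prove Theorem \ref{weak} and write $M_g=M_g^1$. By Lemma \ref{ae}, equation \eqref{sol} means $\MA_g(\phi)=\nu_\phi$.

Suppose that $\phi$ is a weak $g$-soliton. Write $\MA(\phi)=k\nu_0$ and $\nu_\phi=b\nu_0$. Then $g(\mu_\phi)k=b$, where $b$ is continuous and positive. By Lemma \ref{ae}, $g>0$ $\DuH$-almost everywhere, and
\[
\int_Pg^{1-p}\,d\DuH=\int_Xk^pb^{1-p}\nu_0<\infty.
\]
So the two conditions on $g$ in Theorem \ref{weak} are necessary. For the rest of this section we assume that $g\geq0$ and $g^{-q}\in L^1(\DuH)$ for some $q>0$.

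\subsection{Minimizers of $D_g$}

\begin{lem}\label{minimizer}
The weak $g$-solitons are exactly the minimizers of $D_g$ on $\cE^T$ which have finite entropy. Any two of them differ by $T_\C$ and a constant.
\end{lem}

\begin{proof}
Let $\psi$ be a minimizer of finite entropy. The variation $\Env(\psi+sh)$ used in Lemma \ref{descent} gives $\MA_g(\psi)\leq\nu_\psi$. Equality holds because both measures have mass one. Write $\MA(\psi)=k\nu_0$ and $\nu_\psi=b\nu_0$. By (P2), $b$ lies in every $L^p$. By Lemma \ref{ae},
\[
\int_Xk^{1+q}b^{-q}\nu_0=\int_Pg^{-q}\,d\DuH<\infty.
\]
H\"older's inequality gives $k\in L^p$ for $1<p<1+q$. So $\psi$ is continuous by (P4), and it is a weak soliton.

Conversely, let $\phi_0$ be a weak soliton, and let $\phi_1\in\cE^T$ be continuous. The geodesic $\phi_s$ joining them is bounded and uniformly Lipschitz in $s$. Hence
\[
L(\phi_s)-L(\phi_0)=\int_X(\phi_s-\phi_0)\nu_{\phi_0}+O(s^2).
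\]
By (P1) and $\MA_g(\phi_0)=\nu_{\phi_0}$, we get $D_g(\phi_s)\geq D_g(\phi_0)-O(s^2)$. Since $D_g(\phi_s)$ is convex by (P1) and (P5), $D_g(\phi_1)\geq D_g(\phi_0)$. Thus $\phi_0$ is a minimizer.

If $\phi_1$ is also a weak soliton, then $D_g(\phi_s)$ is constant and $L(\phi_s)$ is affine. Let $\lambda$ be as in (P5). Embed $\Aut(X)$ as a closed subgroup of $GL(H^0(X,-NK_X))$ for large $N$, and use the $L^2$ product defined by $\phi_0$ and $\nu_{\phi_0}$. Automorphisms preserving $\omega_{\phi_0}$ act unitarily. Hence $\lambda(z)=e^{zB}$ with $B$ Hermitian. Every $\tau\in T$ preserves both $\omega_{\phi_0}$ and $\omega_{\phi_1}$, so $\tau$ and $e^B\tau e^{-B}$ are both unitary. This forces $\tau$ to commute with $e^{2B}$, and hence with $B$. By maximality of $T$ we have $\lambda(\sqrt{-1}\R)\subset T$. Therefore $\lambda(1)\in T_\C$.
\end{proof}

We shall use the following consequence of (P3). Suppose that $\sup\psi_j$ and $J(\psi_j)$ are bounded, and that $M_g(\psi_j)$ is bounded above. Then $E_g(\psi_j)$ and $\int_X\psi_j\MA(\psi_j)$ are bounded, and hence so is the entropy. Thus a subsequence converges in $d_1$ to a potential of finite entropy.

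\subsection{Existence of weak solitons}

Assume that $X$ admits a $g$-extremal metric. Then $M_g$ is coercive and $T_\C$-invariant. Our assumption on $g$ gives $K(1,g)<\infty$. Apply Proposition \ref{key}, with $F=E_g$, $f=g$, $v=1$ and $t=a$, to a minimizing sequence of $D_g$. We obtain a new minimizing sequence $\psi_j$ along which $M_g$ is bounded above.

By coercivity, after acting by $T_\C$ and adding constants, we may assume that $\sup\psi_j=0$ and that $J(\psi_j)$ is bounded. A subsequence then converges in $d_1$ to a minimizer of $D_g$ of finite entropy. It is a weak soliton by Lemma \ref{minimizer}.

\subsection{Existence of extremal metrics}

Assume that $\phi_*$ is a weak $g$-soliton. We show that $M_g$ is coercive by the method of Darvas-Rubinstein \cite{DR17}, using the compactness provided by $M_g$ and the uniqueness of minimizers of $D_g$.

Since $D_g$ is bounded below, $D_g$ and $M_g$ are $T_\C$-invariant. Normalize all potentials by $E=0$, and put $\sigma\cdot\psi=\sigma[\psi]-E(\sigma[\psi])$. This action is $d_1$-isometric, and $J$ is comparable to $d_1(\phi_*,\cdot)$ up to additive constants \cite{DR17}. Let $R(\psi)=\inf_\sigma d_1(\phi_*,\sigma\cdot\psi)$.

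If $M_g$ is not coercive, there are $\psi_j\in\cH^T$ with $M_g(\psi_j)\leq R(\psi_j)/j-j$. As $M_g\geq D_g$ is bounded below, $R(\psi_j)\to\infty$. Acting by $T_\C$, we may assume that
\[
l_j:=d_1(\phi_*,\psi_j)\leq R(\psi_j)+\tfrac12.
\]
Let $\chi_j$ be the point at distance one from $\phi_*$ on the geodesic to $\psi_j$. The triangle inequality gives $R(\chi_j)\geq1/2$.

The K-energy $H_1-E$ is convex along geodesics \cite{BDL17}. Hence so is $M_g$, by (P1). The functional $D_g$ is convex as well, and $D_g(\psi_j)\leq M_g(\psi_j)\leq l_j/j$. It follows that
\begin{align*}
M_g(\chi_j)&\leq(1-l_j^{-1})M_g(\phi_*)+j^{-1},\\
D_g(\chi_j)&\leq(1-l_j^{-1})D_g(\phi_*)+j^{-1}.
\end{align*}
Since $M_g(\phi_*)<\infty$, a subsequence of $\chi_j$ converges in $d_1$ to a potential $\chi$ of finite entropy. It minimizes $D_g$ and satisfies $R(\chi)\geq1/2$. This contradicts Lemma \ref{minimizer}. So $M_g$ is coercive, and Theorem \ref{existence} completes the proof of Theorem \ref{weak}. \qed

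\section{Weights with a negative part}

The following obstruction is a counterpart, for equation \eqref{ext}, of Yao's obstruction to Ding semistability \cite{Ya22}.

\begin{prop}\label{vertex}
Suppose that the weight $g$ is negative at a vertex of $P$. Then there is a weight $v$, which is the exponential of an affine function, such that \eqref{ext} has no solution.
\end{prop}

\begin{proof}
Choose $\xi\in\ft$ such that $y=\ip{x,\xi}$ attains its maximum on $P$ only at this vertex. Take $y_0\in(\min_Py,\max_Py)$ such that $g<0$ on $\{y\geq y_0\}$. Let $u$ be a smooth convex function on $\R$ which vanishes for $y\leq y_0$ and is positive for $y>y_0$. Then $\int_Pu(y)g\,d\DuH<0$.

Suppose that $\phi$ solves \eqref{ext} for some $v$, and put $\theta=\ip{\mu_\phi,\xi}$. Multiply \eqref{ext} by $u(\theta)$ and integrate. Integrating by parts twice and using \eqref{ham}, we get
\begin{align*}
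\int_Pug\,d\DuH
&=\int_X\bigl(u(\theta)+u'(\theta)Y_\xi\rho_{v,\phi}\bigr)\MA_v(\phi)\\
&=\int_P(u-yu')v\,d\DuH+\int_Xu''(\theta)|\dbar\theta|^2\MA_v(\phi)\\
&\geq\int_P(u-yu')v\,d\DuH.
\end{align*}
Take $v$ proportional to $e^{-Ny}$. As $N\to\infty$, the measure $v\,d\DuH$ concentrates in $\{y<y_0\}$, so the last integral tends to zero. For large $N$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mabuchi}]
The condition $m_X\leq1$ means $g_X\geq0$. In that case $g_X^{-1/2}\in L^1(\DuH)$, because $g_X$ is a non-zero affine function and $\DuH$ has bounded density. By \cite{Ca85}, every extremal metric is $T$-invariant up to an automorphism. So (1) and (2) are equivalent by Theorem \ref{weak}, and (2) implies (3) by Theorem \ref{main}.

Assume (3). By Proposition \ref{vertex}, $g_X$ is non-negative at every vertex, and hence on $P$. Taking $v=1$ gives an extremal metric, so (2) holds.
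\end{proof}

\begin{exa}\label{P1}
Let $X=\mathbb P^1$, so that $P=[-1,1]$ and $d\DuH=dx/2$. For $0\leq b<2$ consider the weight $g_b=1+b(1-3x^2)$, whose minimum is $g_b(\pm1)=1-2b$.

An invariant metric is described by its profile $\Theta(x)=|\dbar\mu_\phi|^2$. This is any smooth function, positive on $(-1,1)$, with $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp1$. The scalar curvature is $-\Theta''$. The profile
\[
\Theta(x)=\tfrac12(1-x^2)-\tfrac b4(1-x^2)^2
\]
meets these conditions and satisfies $-\Theta''=2-g_b$. So a $g_b$-extremal metric exists for all $0\leq b<2$.

For $b\leq1/2$, Theorems \ref{main} and \ref{weak} give a solution of \eqref{ext} for every $v$, as well as a weak soliton. At $b=1/2$ this soliton is not smooth. For $1/2<b<2$, Proposition \ref{vertex} gives a weight $v$ for which \eqref{ext} has no solution, although it has one for $v=1$. Letting $b$ decrease to $1/2$, we see that Theorem \ref{main} fails for weights with an arbitrarily small negative part.
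\end{exa}

\end{document}
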